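# Silent Steps Make Equivalence Checking Hard on Narrow and Hierarchical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of weak and branching bisimilarity on transition systems of bounded width and on hierarchical systems. *Every* relation between branching bisimilarity and weak trace inclusion is P-hard at path-width 2, and at tree-width 2 if only two visible actions are allowed. On hierarchical systems, weak and branching bisimilarity are EXPTIME-complete, even for acyclic systems whose cells have at most six pins. Without silent steps, the same method shows that strong bisimilarity is P-complete at bounded clique-width. The proofs rest on one gadget, in which a silent step into a shared state tests whether that state already offers a given successor.

## 1 Introduction: Does Structure Help?

Models built from parts with small interfaces are usually easier to analyze than arbitrary ones. On graphs of bounded tree-width, for instance, every property of monadic second-order logic can be decided in logarithmic space [6]. One would hope for a similar gain in equivalence checking, which is P-complete in general [1, 15].

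Two papers have pursued this hope.

- Ganardi, Göller and Lohrey [7] show that strong bisimilarity is easy on trees, whereas simulation is P-complete at bounded path-width. They leave open whether bisimilarity is in NC at bounded tree-width.
- Brenguier, Göller and Sankur [3] study *hierarchical systems*, in which one part can be reused exponentially often. There, simulation is EXPTIME-complete, but their bounds for bisimilarity leave a gap between PSPACE and EXPTIME.

Both questions also arise for the *weak* equivalences, which abstract from silent $\tau$-steps. These are the equivalences one needs once communication between the parts is hidden. To our knowledge, their best lower bounds so far were those inherited from strong bisimilarity.

In this paper, we *answer both questions for weak and branching bisimilarity*: neither kind of structure lowers the complexity. Figure 1 lists the results. They do not decide the two questions for systems without silent steps.

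| Systems | Relations covered | Lower bound |
|---|---|---|
| path-width 2 and tree-depth 3 | branching bisimilarity to weak trace inclusion | P (Theorem 5.1) |
| tree-width 2 and path-width 3 | branching bisimilarity to weak trace inclusion | P (Theorem 5.1) |
| no $\tau$, linear clique-width 7 | strong bisimilarity to trace inclusion | P (Theorem 5.2) |
| acyclic, path-width 5 | branching to stable bisimilarity | P (Theorem 5.3) |
| acyclic, hierarchical, six pins | branching to stable bisimilarity | EXPTIME (Theorem 5.4) |

*Figure 1: Each bound holds for every relation in the stated range. All rows except the first use only two visible actions.*

The obstacle is *wiring*. The usual reductions turn the wires of a circuit into transitions, so the resulting system is as wide as the circuit. Our reductions store all gates as successors of one shared state. A gate refers to its inputs by *name*, and the equivalence itself finds the successor that carries the name.

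**Contributions.** The technical core is this use of a state as an associative memory.

- In Section 3, we *encode Horn systems as transition systems* in two ways. One encoding is very narrow. The other is acyclic and can be described hierarchically.
- Section 4 proves that both encodings have a *gap*. Two designated states are either rooted branching bisimilar or are told apart by a much coarser relation.
- In Section 5, we measure the encodings and obtain *matching upper and lower bounds* for branching, $\eta$-, delay and weak bisimilarity and for coupled similarity.

## 2 Equivalences and Structure in Systems with Silent Steps

We prove each lower bound for a whole range of relations. Section 2.1 defines the ends of these ranges, Section 2.2 the classes of systems, and Section 2.3 the problem from which we reduce.

### 2.1 Transition Systems and Behavioral Relations

**Definition 2.1 (Transition system).** A *system* consists of a finite set of states and of transitions $p \xrightarrow{\alpha} p'$, where $\alpha$ is a visible action or $\tau$. A state is *stable* if it has no $\tau$-transition.

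For a word $w$ of visible actions, we write $p \overset{w}{\Rightarrow} p'$ if some path from $p$ to $p'$ spells $w$ after deleting all $\tau$s. We then call $p'$ a *$w$-derivative* of $p$, and $w$ a *weak trace* of $p$. We omit $w$ when it is empty.

All systems in this paper are *convergent*, that is, free of $\tau$-cycles. We describe them by equations. The equation $P=\alpha.Q+\beta.R$ says that $P$ has exactly the transitions $P\xrightarrow{\alpha}Q$ and $P\xrightarrow{\beta}R$. The state $\mathbf 0$ has no transitions. For a nonempty word $w$, a summand $w.Q$ stands for a path that spells $w$, ends in $Q$, and has $|w|-1$ *private* inner states.

**Definition 2.2 (The fine end [9]).** A symmetric relation $B$ is a *branching bisimulation* if $p\,B\,q$ and $p\xrightarrow{\alpha}p'$ imply one of the following:

1. $\alpha=\tau$ and $p'\,B\,q$;
2. $q\Rightarrow q'\xrightarrow{\alpha}q''$ for some $q',q''$ with $p\,B\,q'$ and $p'\,B\,q''$.

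The largest such relation is *branching bisimilarity*, $\approx_b$. We write $p\simeq q$ for *rooted* branching bisimilarity: every transition of either state is matched by a single transition of the other, with the same label and $\approx_b$-related targets.

On convergent systems, the variants of $\approx_b$ that observe divergence or stability coincide with $\approx_b$. On systems without $\tau$, both $\approx_b$ and $\simeq$ are strong bisimilarity.

**Definition 2.3 (The coarse ends).** *Weak trace inclusion*, $p\preceq_T q$, holds if every weak trace of $p$ is a weak trace of $q$.

*Stable bisimilarity*, $\approx_s$, is the largest symmetric relation on stable states with the following property: if $p\approx_s q$, then for every word $w$, each stable $w$-derivative of $p$ is $\approx_s$-related to a stable $w$-derivative of $q$.

For arbitrary states, we write $p\preceq_s q$ if for every $w$, each stable $w$-derivative of $p$ is $\approx_s$-related to a stable $w$-derivative of $q$.

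**Definition 2.4 (Ranges).** A *behavioral relation* $R$ assigns to each system a binary relation on its states. It *lies between* $X$ and $Y$ if $X\subseteq R\subseteq Y$ on every convergent system. *Deciding $R$* means deciding $p\,R\,q$, given a system and two of its states.

The range between $\simeq$ and $\preceq_T$ contains the familiar notions of van Glabbeek's spectrum with silent steps [8]. These include the weak versions of bisimilarity, simulation, readiness and failures.

The range between $\simeq$ and $\preceq_s$ contains the usual abstractions of bisimilarity. To see this, recall that a *contrasimulation* is a relation $C$ such that $p\,C\,q$ and $p\overset{w}{\Rightarrow}p'$ imply $q\overset{w}{\Rightarrow}q'$ for some $q'$ with $q'\,C\,p'$. Branching, $\eta$-, delay and weak bisimilarity, as well as coupled similarity, are all contained in contrasimulations [2, 8].

**Lemma 2.1.** *On a convergent system, every contrasimulation $C$ is contained in $\preceq_s$.*

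*Proof.* Let $p\,C\,q$, and let $p'$ be a stable $w$-derivative of $p$. Choose $q\overset{w}{\Rightarrow}q'$ with $q'\,C\,p'$. By convergence, $q'\Rightarrow q''$ for some stable $q''$.

The stable state $p'$ can answer $q'\Rightarrow q''$ only by staying put, so $p'\,C\,q''$. Likewise, $q''$ can answer $p'\Rightarrow p'$ only by staying put, so $q''\,C\,p'$.

Hence the pairs of stable states related by $C$ in both directions have the property of Definition 2.3. They are therefore contained in $\approx_s$, and $p\preceq_s q$ follows. ∎

### 2.2 Narrow and Hierarchical Systems

The first three width measures refer to the undirected simple graph that underlies a system.

- A *tree decomposition* is a tree of sets of states, called *bags*. Every edge lies in some bag, and the bags containing any given state form a nonempty subtree. The *tree-width* is the least possible maximum bag size minus one.
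- *Path-width* is defined in the same way, with the tree required to be a path.
- *Tree-depth* is 1 for edgeless graphs. It is at most $d+1$ if deleting one vertex from each component leaves tree-depth at most $d$.

A system has *linear clique-width* at most $k$ if it can be built with $k$ colors by a sequence of the following operations:

- create a state of some color;
- recolor all states of one color;
- add $\alpha$-transitions from all states of one color to all states of another.

**Definition 2.5 (Hierarchical system, cf. [3, 13]).** A *hierarchical system* is a list of *cells*. A cell is a transition system together with a list of distinct states, its *pins*, and a list of *calls*. A call names an earlier cell and lists distinct states of the calling cell, one for each pin of the called cell.

The *unfolding* of a cell replaces each call by a fresh copy of the unfolding of the called cell. The pins of that copy are identified with the listed states. The hierarchical system denotes the unfolding of its last cell, and the two states to be compared belong to that cell.

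A description of size $s$ unfolds to at most $2^{O(s\log s)}$ states and transitions.

### 2.3 Horn Systems

**Definition 2.6 (Horn system).** A *Horn system* $H$ has a finite set $V$ of *atoms* and a finite set of *rules*. A rule $r$ has a *head* $\mathrm{hd}(r)\in V$ and a set $\mathrm{pr}(r)\subseteq V$ of at most two *premises*. Put
$$T_0=\varnothing,\qquad T_{t+1}=\{\mathrm{hd}(r)\mid \mathrm{pr}(r)\subseteq T_t\}.$$
The atoms in $T=\bigcup_t T_t$ are *derivable*.

The sets $T_t$ increase with $t$, so $T=T_N$ for every $N\ge |V|$. Deciding whether a given atom is derivable is P-complete under logspace reductions. This is the path system problem [5, 11].

**Example 2.1.** Take atoms $x,y,z$ and the rules
$$r_1: x\leftarrow\varnothing,\qquad r_2: y\leftarrow\{x\},\qquad r_3: z\leftarrow\{y,z\}.$$
Then $T_1=\{x\}$ and $T=T_2=\{x,y\}$.

## 3 A Memory Made of Silent Steps

This section presents the lookup gadget and the two encodings built from it.

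### 3.1 Looking Up a Successor

**Lemma 3.1 (Absorption).** *Let $L=\tau.S+a.Q$. If $S\xrightarrow{a}E$ for some $E\approx_b Q$, then $L\approx_b S$.*

*Proof.* Add $(L,S)$ and $(S,L)$ to $\approx_b$. The step $L\xrightarrow{\tau}S$ is answered by $S$ staying put. The step $L\xrightarrow{a}Q$ is answered by $S\xrightarrow{a}E$. Any step $S\xrightarrow{\alpha}X$ is answered by $L\xrightarrow{\tau}S\xrightarrow{\alpha}X$. So the enlarged relation is a branching bisimulation. ∎

We read $S$ as a *memory*, its successors as *entries*, and $Q$ as a *query*. The lemma is a form of the branching axiom of [9]. What matters for us is its shape: $L$ is adjacent to $S$, but not to the entry that answers the query.

### 3.2 Covering the Whole Spectrum

Fix a Horn system $H$. Add a fresh atom $*$ that occurs in no rule, so that $*\notin T$. Choose an injective *code* $r\mapsto\bar r$ from rules to words of visible actions, all of the same length $n\ge1$. Let $a$ be a visible action, which may also occur in codes.

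**Definition 3.1 (Flower system).** The system $\mathcal F(H)$ has a *memory* $S$, a *center* $W_v$ for each atom $v$, and a *petal* $L_{v,r}$ for each atom $v$ and rule $r$ with $\mathrm{hd}(r)\ne v$:
$$
\begin{aligned}
S&=\sum_{r}\ \sum_{u\in\mathrm{pr}(r)} \bar r.W_u,\\
W_v&=a.S+\sum_{r:\ \mathrm{hd}(r)\ne v} a.L_{v,r},\\
L_{v,r}&=\tau.S+\bar r.W_v .
\end{aligned}
$$
The variant $\mathcal F^\circ(H)$ has no silent steps. It replaces each transition $L_{v,r}\xrightarrow{\tau}S$ by the transitions $L_{v,r}\xrightarrow{\alpha}X$ for all $S\xrightarrow{\alpha}X$.

The center $W_*$ has a petal for every rule. The center $W_v$ lacks the petals of the rules for $v$, and the memory has to stand in for them.

**Example 3.1.** For Example 2.1, the memory is $S=\bar r_2.W_x+\bar r_3.W_y+\bar r_3.W_z$.

The center $W_z$ lacks a petal for $r_3$. The entry $\bar r_3.W_z$ makes up for it, and we will see that $W_z\simeq W_*$.

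In contrast, the word $a\bar r_2$ leads from $W_y$ only to $W_x$, which cannot continue with $a\bar r_1$. So $a\bar r_2a\bar r_1$ distinguishes $W_*$ from $W_y$. This word is the derivation of $y$, read backwards.

### 3.3 Avoiding Cycles

The second encoding has one memory for each stage $T_t$. Here we assume that the atoms are words over $\{a,b\}$, all of the same positive length. We write $\langle v\rangle=v.\mathbf 0$ for the *name* of the atom $v$.

**Definition 3.2 (Layered system).** Put $S_{-1}=S_0=\mathbf 0$. For all $t\ge0$, atoms $v$ and rules $r$, put
$$
\begin{aligned}
Q_{v,t}&=a.\langle v\rangle+b.S_{t-1},\\
L_{v,t}&=\tau.S_t+a.Q_{v,t},\\
E_{r,t+1}&=a.\langle \mathrm{hd}(r)\rangle+b.S_t+\sum_{u\in\mathrm{pr}(r)} b.L_{u,t},\\
S_{t+1}&=\sum_r a.E_{r,t+1}.
\end{aligned}
$$
For each $N$, the states reachable from $a.L_{v,N}$ and $a.S_N$ form a finite acyclic system.

All states other than the $L_{v,t}$ are stable. The entry $E_{r,t+1}$ is meant to look like the query $Q_{\mathrm{hd}(r),t+1}$ exactly when all lookups for the premises of $r$ succeed in $S_t$.

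**Example 3.2.** In Example 2.1, the entry $E_{r_1,1}$ has the same transitions as $Q_{x,1}$. Lemma 3.1 gives $L_{x,1}\approx_b S_1$. Consequently $E_{r_2,2}\approx_b Q_{y,2}$, and the lemma now gives $L_{y,2}\approx_b S_2$.

## 4 Correctness

The two encodings treat derivability in opposite ways. A flower is equivalent to $W_*$ when its atom is *not* derivable, whereas a layered lookup succeeds when its atom *is* derivable.

**Theorem 4.1 (Gap).** *Let $H$ be a Horn system and $v$ an atom.*

1. *In both $\mathcal F(H)$ and $\mathcal F^\circ(H)$: if $v\notin T$, then $W_*\simeq W_v$. If $v\in T$, then $W_*\not\preceq_T W_v$.*
2. *In the layered system, for every $N\ge0$: if $v\in T_N$, then $a.L_{v,N}\simeq a.S_N$. If $v\notin T_N$, then $a.L_{v,N}\not\preceq_s a.S_N$.*

Part 1 consists of Lemmas 4.1 and 4.2. Part 2 follows from Lemmas 4.3 and 4.4.

### 4.1 Underivable atoms give equivalent flowers

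**Lemma 4.1.** *If $v\notin T$, then $W_*\simeq W_v$ in $\mathcal F(H)$ and in $\mathcal F^\circ(H)$.*

*Proof.* For a word $w$ with $0<|w|<n$, call a private state *of type $(w,u)$* if the rest of its path spells $w$ and ends in $W_u$. Give $W_u$ itself the type $(\varepsilon,u)$.

Let $B$ be the least symmetric relation that contains the identity and the following pairs, for all $u,u'\notin T$:

- (i) any two states of types $(w,u)$ and $(w,u')$, for the same word $w$;
- (ii) $(L_{u,r},L_{u',r})$, whenever both petals exist;
- (iii) $(L_{u,r},S)$, whenever the petal exists and $\mathrm{hd}(r)\notin T$.

We check that $B$ is a branching bisimulation in $\mathcal F(H)$.

*Pairs (i) with $w\ne\varepsilon$.* Both states have a single transition. The labels agree, and the targets again form a pair (i).

*Pairs (i) with $w=\varepsilon$.* Consider $(W_u,W_{u'})$. The step $W_u\xrightarrow{a}S$ is matched by $W_{u'}\xrightarrow{a}S$. For a step $W_u\xrightarrow{a}L_{u,r}$, there are two cases.

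- If $\mathrm{hd}(r)\ne u'$, it is matched by $W_{u'}\xrightarrow{a}L_{u',r}$, which gives a pair (ii).
- If $\mathrm{hd}(r)=u'$, then $\mathrm{hd}(r)\notin T$. It is matched by $W_{u'}\xrightarrow{a}S$, which gives a pair (iii).

*Pairs (ii).* The two silent steps match each other. The first steps of $\bar r.W_u$ and $\bar r.W_{u'}$ match each other and give a pair (i).

*Pairs (iii).* The step $L_{u,r}\xrightarrow{\tau}S$ is answered by $S$ staying put. Any step $S\xrightarrow{\alpha}X$ is answered by $L_{u,r}\xrightarrow{\tau}S\xrightarrow{\alpha}X$. It remains to answer the first step of $\bar r.W_u$. Since $\mathrm{hd}(r)\notin T$, the rule $r$ has a premise $u''\notin T$. The first step of the summand $\bar r.W_{u''}$ of $S$ has the same label and gives a pair (i).

In $\mathcal F^\circ(H)$, each petal has the transitions of $S$ instead of a silent step. In pairs (ii) and (iii), these transitions match themselves. All other cases are unchanged.

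In both systems, the steps of $W_*$ and $W_v$ were matched by single steps. Hence $W_*\simeq W_v$. ∎

### 4.2 Derivations give distinguishing traces

**Lemma 4.2.** *If $v\in T$, then $W_*\not\preceq_T W_v$ in $\mathcal F(H)$ and in $\mathcal F^\circ(H)$.*

*Proof.* The code is injective and of constant length, and private states do not branch. So, in both systems, the $a\bar r$-derivatives of a center $W_u$ are exactly

- the centers $W_{u'}$ with $u'\in\mathrm{pr}(r)$, and
- $W_u$ itself, if $\mathrm{hd}(r)\neq u$.

List $T$ as $v_1,\dots,v_k$, ordered by the stage at which the atoms enter. For each $j$, choose a rule $r_j$ with head $v_j$ and premises among $v_1,\dots,v_{j-1}$. Put
$$w=a\bar r_k\;a\bar r_{k-1}\cdots a\bar r_1 .$$
No rule has head $*$, so $W_*$ can return to itself after every block. Thus $w$ is a weak trace of $W_*$.

For $j=k,\dots,0$, let $D_j$ be the set of derivatives of $W_v$ under the first $k-j$ blocks of $w$. We claim that
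$$D_j\subseteq\{W_{v_1},\dots,W_{v_j}\}.$$
This holds for $j=k$, because $W_v$ is stable and $v\in T$.

Suppose it holds for some $j\ge1$. The next block is $a\bar r_j$. From $W_{v_i}$ with $i\le j$, this block leads to the center of a premise of $r_j$ or, if $i\ne j$, back to $W_{v_i}$. In either case, the index of the new center is below $j$. This proves the claim for $j-1$.

Therefore $D_0=\varnothing$, and $w$ is not a weak trace of $W_v$. ∎

### 4.3 Layered lookups succeed exactly for derivable atoms

**Lemma 4.3.** *If $v\in T_t$, then $L_{v,t}\approx_b S_t$.*

*Proof.* By induction on $t$. The case $t=0$ is vacuous.

Let $v\in T_{t+1}$, and choose a rule $r$ with head $v$ and premises in $T_t$. Both $E_{r,t+1}$ and $Q_{v,t+1}$ have an $a$-step to $\langle v\rangle$ and a $b$-step to $S_t$. The only further steps are $E_{r,t+1}\xrightarrow{b}L_{u,t}$ for the premises $u$. By induction, $L_{u,t}\approx_b S_t$, so these steps are matched by $Q_{v,t+1}\xrightarrow{b}S_t$.

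Hence $E_{r,t+1}\approx_b Q_{v,t+1}$, and Lemma 3.1 applies. ∎

**Lemma 4.4.** *If $v\notin T_t$, then $Q_{v,t}\not\approx_s E$ for every $a$-successor $E$ of $S_t$.*

*Proof.* By induction on $t$. The state $S_0$ has no successors. Let $v\notin T_{t+1}$ and $E=E_{r,t+1}$.

Suppose $\mathrm{hd}(r)\ne v$. The word $av$ leads from $Q_{v,t+1}$ to the stable state $\mathbf 0$. It is not a weak trace of $E$, because $\mathrm{hd}(r)$ and $v$ are different words of the same length.

Suppose $\mathrm{hd}(r)=v$. Then some premise $u$ of $r$ is not in $T_t$, and
$$E\xrightarrow{b}L_{u,t}\xrightarrow{a}Q_{u,t},$$
where $Q_{u,t}$ is stable. The $ba$-derivatives of $Q_{v,t+1}$ are exactly the $a$-successors of $S_t$. By induction, none of them is $\approx_s$-related to $Q_{u,t}$.

In both cases, $Q_{v,t+1}\not\approx_s E$. ∎

*Proof of Theorem 4.1(2).* If $v\in T_N$, then Lemma 4.3 gives $a.L_{v,N}\simeq a.S_N$.

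Otherwise, consider the stable $aa$-derivative $Q_{v,N}$ of $a.L_{v,N}$. The $aa$-derivatives of $a.S_N$ are the $a$-successors of $S_N$. By Lemma 4.4, none of them matches $Q_{v,N}$. ∎

**Remark 4.1.** The relations $\simeq$ and $\preceq_s$ are invariant under replacing states by strongly bisimilar ones. Theorem 4.1(2) therefore remains true if we duplicate or share parts of the layered system, or list a rule several times. Section 5 uses this freedom.

## 5 From Small Width to Short Descriptions

It remains to measure the encodings. Hardness for P refers to logspace reductions. Each such reduction can also output the decomposition or construction sequence that witnesses the width bound.

### 5.1 Narrow Systems

**Theorem 5.1.** *Let $R$ lie between $\simeq$ and $\preceq_T$. Deciding $R$ is P-hard on each of the following classes:*

1. *systems of path-width at most 2 and tree-depth at most 3;*
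2. *systems with two visible actions, tree-width at most 2, and path-width at most 3.*

*This holds even if all silent steps lead to the same state.*

*Proof.* The system $\mathcal F(H)$ is convergent and can be computed in logarithmic space. By Theorem 4.1(1), $W_*\,R\,W_v$ holds exactly if $v$ is not derivable. As P is closed under complement, only the widths need checking.

For the first class, use the rules themselves as actions, so that $n=1$. Deleting $S$ leaves one star for each center $W_v$. The tree-depth is thus at most 3. For a path decomposition, go through the atoms $v$ in turn, listing the bag $\{S,W_v\}$ and then all bags $\{S,W_v,L_{v,r}\}$.

For the second class, use a code over $\{a,b\}$. Each private state lies on a path $x_0\to x_1\to\dots\to x_{n-1}\to W_v$, where $x_0$ is $S$ or a petal of $W_v$.

For a path decomposition, again go through the atoms in turn. Keep $S$ and $W_v$ in the bag, and slide a window of two consecutive states along each such path. The bags have at most four states.

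For a tree decomposition, attach a bag $\{S,W_v\}$ for each $v$ to a root bag $\{S\}$. For each such path, attach to $\{S,W_v\}$ the chain
$$\{S,W_v,x_0\},\ \{W_v,x_0,x_1\},\ \dots,\ \{W_v,x_{n-2},x_{n-1}\}.$$
These bags have at most three states. ∎

In $\mathcal F^\circ(H)$, the silent steps are replaced by one complete bipartite set of transitions. This can make the tree-width large, but it keeps the clique-width small.

**Theorem 5.2.** *Every relation between strong bisimilarity and trace inclusion is P-hard on systems with two actions, no silent steps, and linear clique-width at most 7.*

*Proof.* Use $\mathcal F^\circ(H)$ with a code over $\{a,b\}$ in which all words start with $a$ and $n\ge2$. Theorem 4.1(1) gives the reduction.

We build the system with the colors *memory*, *center*, *front*, *new*, *entry*, *petal* and *done*. First create $S$ with color *memory*. Then treat the atoms $v$ one after the other.

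1. Create $W_v$ with color *center*, and add its $a$-transition to $S$.
2. Build each path $x_0\to\dots\to x_{n-1}\to W_v$ backwards. Create $x_{n-1}$ with color *front*, and add its transition to $W_v$. To prepend a state, create it with color *new* and add its transition to the *front* state. Then recolor *front* to *done* and *new* to *front*.
3. If the path starts in $S$, stop at $x_1$ and recolor it to *entry*. If it starts in a petal, stop at $x_0$, add $W_v\xrightarrow{a}x_0$, and recolor $x_0$ to *petal*.
4. When all paths into $W_v$ are built, recolor $W_v$ to *done*.

Finally, add $a$-transitions from the colors *memory* and *petal* to the color *entry*. ∎

**Theorem 5.3.** *Let $R$ lie between $\simeq$ and $\preceq_s$. Deciding $R$ is P-hard on acyclic systems with two visible actions and path-width at most 5.*

*Proof.* Use the layered system with $N=|V|$. Share only the states $S_{-1},S_0,\dots,S_N$. Give each entry its own copies of the lookups, queries and names below it. By Theorem 4.1(2) and Remark 4.1, $a.L_{v,N}\;R\;a.S_N$ holds exactly if $v$ is derivable.

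Once $E_{r,t+1}$ is removed, its own states form at most three disjoint paths. One is the name of the head. Each of the others consists of a lookup, its query and the name of a premise. Outside itself, such a path is adjacent only to $E_{r,t+1}$, $S_t$ and $S_{t-1}$.

Go through $t=0,\dots,N-1$, keeping $S_{t-1}$, $S_t$ and $S_{t+1}$ in the bag. For each rule in turn, also keep $E_{r,t+1}$, and slide a window of two states along its paths. The bags have at most six states.

At the end, keep $S_{N-1}$ and $S_N$. Cover the state $a.S_N$, and then the path formed by $a.L_{v,N}$, $L_{v,N}$, $Q_{v,N}$ and $\langle v\rangle$. ∎

### 5.2 Hierarchical Systems

A P-hardness proof does not automatically scale to EXPTIME on hierarchical inputs. The circuit value problem, for example, only becomes PSPACE-complete [13]. Our encoding does scale, because it needs no wires and names can be assembled one letter per level.

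**Definition 5.1 (Rule automaton).** A *rule automaton* $\mathcal A$ is a nondeterministic finite automaton over the alphabet $\{a,b\}^3$. It has an initial state $q_0$, and each accepting state $f$ has an *arity* $k(f)\in\{0,1,2\}$.

For $n\ge1$, the Horn system $H(\mathcal A,n)$ has the atoms $\{a,b\}^n$. It has a rule with head $u_0$ and premises $u_1,\dots,u_{k(f)}$ whenever $\mathcal A$ can read the words $u_0,u_1,u_2$ in parallel, from right to left, and end in the accepting state $f$.

**Lemma 5.1.** *There is a rule automaton $\mathcal A$ for which it is EXPTIME-hard to decide whether a given word $v$ is derivable in $H(\mathcal A,|v|)$.*

*Proof.* Alternating polynomial space equals EXPTIME [4]. By padding, some alternating Turing machine accepts an EXPTIME-hard language without leaving the cells of its input. We may assume that every non-halting configuration has a first and a second successor, which may coincide.

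Write a configuration as the tape contents, with the control state attached to the scanned cell. Encode each symbol by a block over $\{a,b\}$ of fixed length. Use the following rules:

- an accepting configuration has a rule without premises;
- an existential configuration has one rule for each successor, with that successor as its premise;
- a universal configuration has one rule, with both successors as premises.

A successor differs from its predecessor only at and next to the scanned cell. Each kind of rule is therefore recognized by a finite automaton that reads three words in parallel and ignores the unused ones. Let $\mathcal A$ be the union of these automata, with arities 0, 1 and 2.

By the definition of alternating acceptance, the initial configuration is derivable exactly if the machine accepts. ∎

**Theorem 5.4.** *Let $R$ lie between $\simeq$ and $\preceq_s$. Deciding $R$ on hierarchical systems is EXPTIME-hard. This holds even if the unfolding is acyclic, there are two visible actions, and every cell has at most six pins.*

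*Proof.* Let $\mathcal A$ be as in Lemma 5.1. Given $v$, put $n=|v|$ and $N=2^n$, so that $T=T_N$ in $H(\mathcal A,n)$. We describe the layered system up to $S_N$ by $O(n)$ cells.

*Generating the rules.* For $0\le i\le n$ and each state $q$ of $\mathcal A$, there is a cell
$$\mathsf{Gen}_{i,q}(S^-,S,S^+,x_0,x_1,x_2).$$

For $i<n$, the cell contains the following for each transition of $\mathcal A$ from $q$ to some $q'$ on a letter $(\alpha_0,\alpha_1,\alpha_2)$:

- three new states $y_0,y_1,y_2$, with transitions $y_j\xrightarrow{\alpha_j}x_j$;
- the call $\mathsf{Gen}_{i+1,q'}(S^-,S,S^+,y_0,y_1,y_2)$.

For $i=n$, the cell has only its pins unless $q$ is accepting. If $q$ is accepting, the cell has a new state $E$ with
$$S^+\xrightarrow{a}E,\qquad E\xrightarrow{a}x_0,\qquad E\xrightarrow{b}S.$$
For each $1\le j\le k(q)$, it also has new states $L_j$ and $Q_j$ with
$$E\xrightarrow{b}L_j,\qquad L_j\xrightarrow{\tau}S,\qquad L_j\xrightarrow{a}Q_j,\qquad Q_j\xrightarrow{a}x_j,\qquad Q_j\xrightarrow{b}S^-.$$

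*Building one layer.* The cell $\mathsf{Layer}(S^-,S,S^+)$ has three new states $z_0,z_1,z_2$ without transitions. It makes the call $\mathsf{Gen}_{0,q_0}(S^-,S,S^+,z_0,z_1,z_2)$.

In its unfolding, the copies of the cells $\mathsf{Gen}_{i,q}$ correspond to the runs of $\mathcal A$ of length $i$ from $q_0$ to $q$. No cell adds an outgoing transition to a pin $x_j$. By induction on $i$, the pin $x_j$ of such a copy therefore starts a single path, which spells the length-$i$ suffix of $u_j$ read by the run.

The only pin of $\mathsf{Layer}$ that receives outgoing transitions is $S^+$. It receives one entry for each accepting run of length $n$. Thus, if $S^-$ and $S$ are strongly bisimilar to $S_{t-1}$ and $S_t$, then $S^+$ is strongly bisimilar to $S_{t+1}$.

*Stacking the layers.* The cell $\mathsf{Stack}_1(A,B,C,D)$ makes the calls
$$\mathsf{Layer}(A,B,C)\quad\text{and}\quad\mathsf{Layer}(B,C,D).$$
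The cell $\mathsf{Stack}_{j+1}(A,B,C,D)$ has new states $X,Y$ and makes the calls
$$\mathsf{Stack}_j(A,B,X,Y)\quad\text{and}\quad\mathsf{Stack}_j(X,Y,C,D).$$

By induction on $j$, the cell $\mathsf{Stack}_j$ adds no outgoing transitions to $A$ or $B$. Moreover, if $A$ and $B$ are strongly bisimilar to $S_{t-1}$ and $S_t$, then $C$ and $D$ are strongly bisimilar to $S_{t+2^j-1}$ and $S_{t+2^j}$.

*The last cell.* It has four states $A,B,C,D$ and makes the call $\mathsf{Stack}_n(A,B,C,D)$. The states $A$ and $B$ have no transitions, so $C$ and $D$ are strongly bisimilar to $S_{N-1}$ and $S_N$. The cell also contains the path $\langle v\rangle$ and the states
$$Q=a.\langle v\rangle+b.C,\qquad L=\tau.D+a.Q,\qquad p=a.L,\qquad p'=a.D.$$

The description can be computed in polynomial time. Its unfolding is acyclic, since every path from one memory to another goes to a lower layer, and the parts in between have no cycles. By Theorem 4.1(2) and Remark 4.1, $p\,R\,p'$ holds exactly if $v$ is derivable. ∎

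**Corollary 5.1.** *Branching, $\eta$-, delay and weak bisimilarity, as well as coupled similarity, are P-complete on the classes of Theorems 5.1 and 5.3. They are EXPTIME-complete on hierarchical systems. Strong bisimilarity is P-complete on systems of linear clique-width at most 7.*

*Proof.* The five weak relations lie between $\simeq$ and $\preceq_T$. By Lemma 2.1, they also lie between $\simeq$ and $\preceq_s$. So the lower bounds follow from Theorems 5.1–5.4.

Each of the relations is computable in polynomial time on explicit systems. One starts with all pairs of states and repeatedly deletes the pairs that violate the defining conditions (see, e.g., [2, 12]). On a hierarchical system, we run this algorithm on the unfolding, which takes exponential time. ∎

## 6 Related Work and Conclusion

We have shown that *small interfaces do not lower the worst-case complexity of weak and branching bisimilarity*. Unless P = NC, no relation between branching bisimilarity and weak trace inclusion has an efficient parallel algorithm, even on systems of tree-width 2. On hierarchical systems, weak and branching bisimilarity require superpolynomial time unconditionally, by the time hierarchy theorem.

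*P-completeness of strong and weak bisimilarity* on unrestricted systems is due to Balcázar, Gabarró and Sántha [1]. Sawa and Jančar [15] extended the lower bound to all relations between bisimilarity and trace inclusion. Rabinovich [14] had earlier proved bounds for such ranges on networks of automata. We follow this style of statement. As in [15], one word has to refute many gates at once, which in our setting is the task of Lemma 4.2. Theorem 5.2 strengthens the result of Sawa and Jančar to bounded clique-width.

The closest work on *restricted graph classes* is that of Ganardi, Göller and Lohrey [7]. They prove P-hardness at bounded path-width for simulation, and this does not by itself carry over to the abstractions of bisimilarity. Theorem 5.1 covers the weak versions of simulation and of bisimilarity with one construction.

The closest work on *hierarchical systems* is that of Brenguier, Göller and Sankur [3]. Their PSPACE lower bound for strong bisimilarity also applies to weak and branching bisimilarity. Theorem 5.4 raises it to EXPTIME for these relations, which matches the upper bound.

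The idea of *making a summand redundant exactly when a condition holds* is familiar from the defender's forcing technique of Jančar and Srba [10]. The law behind Lemma 3.1 is due to van Glabbeek and Weijland [9]. Our addition is to let arbitrarily many such tests share one memory and to address its entries by name, which removes the wiring from the transition graph.

The results have two *limits*. First, our tree-width and hierarchical bounds need silent steps, so they give no new lower bound for strong bisimilarity on those classes. Second, the acyclic and hierarchical bounds cover the range down to stable bisimilarity only. We have not shown that they hold for every relation down to weak trace inclusion.
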